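\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1: }}{$\Box$\bigskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\bd}{bd}

\title{Covering 3-Convex Sets in Space by Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $X\subset\R^d$ is \emph{3-convex} if among any three of its points, some two are joined by a segment in $X$. Valentine (1957) proved that a closed 3-convex set in the plane is a union of three convex sets. In $\R^4$, no finite number suffices. We settle the remaining dimension: every 3-convex set in $\R^3$, closed or not, is a union of at most $C$ convex sets, where $C$ is an absolute constant. We also construct sets in $\R^4$ whose invisibility graph is bipartite and which cannot be covered by any prescribed number of convex subsets. This answers the four-dimensional part of a question of Cibulka, Korbel\'a\v{r}, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr (2017).
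\end{abstract}

\section{Introduction}

A classical theme in combinatorial convexity is to recognize finite unions of convex sets from their visibility properties. Two points $x,y\in X\subset\R^d$ \emph{see each other} if $[x,y]\subset X$. The \emph{invisibility graph} of $X$ joins the pairs of points that do not. Its clique number and chromatic number are denoted by $\omega(X)$ and $\chi(X)$, and $\gamma(X)$ is the least number of convex sets whose union is $X$. Clearly $\omega(X)\le\chi(X)\le\gamma(X)$. The set $X$ is \emph{3-convex} if $\omega(X)\le2$.

The plane is well understood. Valentine~\cite{Val} proved that $\gamma\le3$ for closed 3-convex sets. For arbitrary 3-convex sets the sharp bound is $6$, as stated by Breen~\cite{Breen} and proved in full by Nitzan and Perles~\cite{NP}. For closed planar sets, $\gamma$ is bounded by a polynomial in $\omega$~\cite{PS,MV}. In contrast, Kojman, Perles and Shelah~\cite{KPS} constructed a closed 3-convex set in $\R^4$ that is not a finite union of convex sets.

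In $\R^3$, bounds were known under additional assumptions on the \emph{kernel} of $X$, the set of points that see all of $X$. Buchman~\cite{Buch} showed that a compact 3-convex set is a union of two convex sets if its kernel has an interior point and its points of local non-convexity are interior to its convex hull. Eggleston~\cite{Egg} treated compact sets with a lower-dimensional kernel. To our knowledge, no general bound was known, even for compact sets. Cibulka et al.~\cite{CKK} explained why the planar methods do not extend to $\R^3$, and asked whether $\gamma$ or $\chi$ is bounded in terms of $\omega$ for closed star-shaped sets there~\cite[Problem~2]{CKK}. Closed connected 3-convex sets are star-shaped, and form the first case of that problem.

\paragraph{3-convex sets in $\R^3$.} Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that every 3-convex set $X\subset\R^3$ is a union of at most $C$ convex sets.
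\end{theorem}

Thus $\gamma$ is bounded on the 3-convex subsets of $\R^d$ if and only if $d\le3$. We do not compute $C$. The proof rests on a coloring theorem for a class of geometric graphs. Write $p\in\R^3$ as $(\bar p,h(p))$ with $\bar p\in\R^2$.

\begin{definition}
A \emph{cap} is a half-space $\{p:h(p)>\ell(\bar p)\}$, where $\ell$ is an affine function. A finite graph is \emph{capped} if its vertices can be placed in $\R^3$ so that each edge $e$ has a cap $H_e$ with two properties: $H_e$ contains both ends of $e$, and every vertex in $H_e$ is adjacent to an end of $e$.
\end{definition}

\begin{theorem}\label{thm:capped}
There is a function $f$ such that every capped graph with clique number at most $k$ has chromatic number at most $f(k)$.
\end{theorem}

\paragraph{Sets in $\R^4$.} Cibulka et al.\ proved that $\gamma$ is bounded in terms of $\chi$ in the plane. They found sets with arbitrarily large $\gamma$ that have $\chi=2$ in $\R^5$, and closed ones that have $\chi\le6$ in $\R^5$ and $\chi\le4$ in $\R^6$. They asked what happens in $\R^3$ and in $\R^4$~\cite[Problem~1]{CKK}. We settle the question for $\R^4$.

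\begin{theorem}\label{thm:four}
For every $k$ there exist:

(a) a set $X\subset\R^4$, obtained from a polytope by deleting finitely many points, with $\chi(X)=2$ and $\gamma(X)\ge k$;

(b) a compact star-shaped set $X\subset\R^4$ with $\chi(X)\le4$ and $\gamma(X)\ge k$.
\end{theorem}

By Theorem~\ref{thm:main}, the dimension in (a) cannot be lowered. The number of colors in (b) cannot be lowered either, by the following extension of a theorem of McKinney~\cite{McK}, who treated $\chi=2$.

\begin{proposition}\label{prop:three}
If $X\subset\R^d$ is closed and $\chi(X)\le3$, then $\gamma(X)=\chi(X)$.
\end{proposition}

We do not settle Problem~2 of~\cite{CKK} for $\omega\ge3$, nor the three-dimensional part of Problem~1 for $\chi\ge3$.

\paragraph{The method.} One step of our proof draws on the work of Keller and Perles~\cite{KP} on complements of finite unions of convex sets. They single out the missing points that touch all the convex sets. Away from these points fewer sets matter, while a double-cone argument confines the points themselves to a flat of lower dimension. Their theorems assume a finite convex cover, which is what we have to find, but the first half of their scheme has an analogue under 3-convexity. Away from the kernel of a closed 3-convex set, only two convex pieces matter (Observation~\ref{obs:two}, which rests on Valentine's argument). For a non-closed set, their double-cone argument helps to confine the missing interior points to a plane (Claim~\ref{cl:plane}).

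The main new ingredient is Theorem~\ref{thm:capped}, which assembles the local pairs of convex pieces into a global cover. It uses recent theorems of Abrishami et al.~\cite{ABD} and of Davies~\cite{Dav}.

\medskip

Section~\ref{sec:capped} proves Theorem~\ref{thm:capped}. Theorem~\ref{thm:main} is proved for closed sets in Section~\ref{sec:closed} and in general in Section~\ref{sec:general}. Section~\ref{sec:four} proves Theorem~\ref{thm:four}, and Appendix~\ref{app} proves Proposition~\ref{prop:three}.

\section{Bounding the chromatic number of capped graphs}\label{sec:capped}

We show that a capped graph with small cliques and large chromatic number would have to contain a certain fixed graph, and that this graph is not capped.

\subsection{Preliminaries}

A \emph{string graph} is an intersection graph of path-connected subsets of the plane. A class of graphs has \emph{asymptotic dimension} at most $n$ if for every $\delta$ there is a $D$ with the following property. The vertices of any graph in the class can be partitioned into sets of diameter at most $D$, and these sets can be colored with $n+1$ colors so that distinct sets of the same color are at distance greater than $\delta$. All distances are measured in the whole graph.

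We define Burling graphs through the characterization of Pournajafi and Trotignon~\cite{PT}. Take a rooted tree in which every non-leaf has a distinguished child, its \emph{last-born}. Join every node that is neither the root nor a last-born to all nodes of a possibly empty downward path that starts at its last-born sibling. The \emph{Burling graphs} are the induced subgraphs of the graphs formed by these new edges.

We use three known results.

\begin{enumerate}
\item[(A)] (Abrishami et al.~\cite[Theorem~1.4]{ABD}.) Suppose that a class of graphs is closed under induced subgraphs, has finite asymptotic dimension, and omits some Burling graph. Then in this class the chromatic number is bounded by a function of the clique number.
\item[(B)] (Davies~\cite[Theorem~1.2]{Dav}.) String graphs have asymptotic dimension at most $2$.
\item[(C)] (van Kampen~\cite{vK}; see also~\cite{Tut}.) In a polygonal drawing of $K_{3,3}$ in general position, the total number of crossings between vertex-disjoint edges is odd.
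\end{enumerate}

An induced subgraph of a capped graph is capped. Given a capped graph, we may raise the caps slightly so that no vertex lies on a bounding plane, and then perturb the vertices. So we assume that their projections are in general position. We \emph{draw} the graph in $\R^2$, representing an edge $uv$ by the segment $[\bar u,\bar v]$.

\begin{observation}\label{obs:above}
Let $e,e'$ be edges, and let $A\subset H_e$ and $A'\subset H_{e'}$ be sets of vertices. If the projections of $\conv A$ and $\conv A'$ intersect, then $A$ meets $H_{e'}$ or $A'$ meets $H_e$. In particular, if two edges intersect in the drawing, then an end of one is adjacent to an end of the other.
\end{observation}

Indeed, take $a\in\conv A$ and $a'\in\conv A'$ on a common vertical line, say with $h(a)\ge h(a')$. Then $a\in H_{e'}$. Since the complement of $H_{e'}$ is convex, $A$ meets $H_{e'}$.

\begin{claim}\label{cl:asdim}
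Capped graphs have asymptotic dimension at most $2$.
\end{claim}

\begin{proof}
Let $G$ be capped. Let $R_v$ be the union of $\bar v$ and the drawn edges at $v$, and let $\Sigma$ be the string graph of the sets $R_v$. Vertices adjacent in $G$ are adjacent in $\Sigma$. By Observation~\ref{obs:above}, vertices adjacent in $\Sigma$ are at distance at most $3$ in $G$. Hence $d_\Sigma\le d_G\le3d_\Sigma$, and the partitions that (B) provides for $\Sigma$ serve for $G$, with $3D$ in place of $D$.
\end{proof}

\subsection{A Burling graph that is not capped}

The graph $F_N$ has the vertices $z_0,\dots,z_5$ and those in the first column of the table below, where $1\le j\le N$ and $1\le k\le3$. Its edges are exactly those given by the second column. The third column is used only in Claim~\ref{cl:burling}.
\[
\begin{array}{c|l|c}
\text{vertex}&\text{joined to}&\text{parent}\\ \hline
s_j&z_0&z_1\\
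m_j&s_j&z_1\\
y_j&z_4,z_3,z_2,z_1,m_j&z_5\\
a_j^k&z_k,\dots,z_1,m_j&z_{k+1}\\
b_j^k&a_j^k&z_{k+1}\\
c_j^k&b_j^k&z_{k+1}\\
d_j^k&z_5,\dots,z_{k+1},c_j^k&z_6
\end{array}
\]

\begin{claim}\label{cl:burling}
$F_N$ is a Burling graph.
\end{claim}

\begin{proof}
Form a tree with an auxiliary root $z_6$, in which $z_i$ is a child of $z_{i+1}$ and the other parents are given by the table. Order the children of $z_{i+1}$ by putting $z_i$ first and the others in the order of the rows. Each list in the second column is then a downward path that starts at an earlier sibling.

Now modify the tree. For every node $u$ with children $v_1,\dots,v_t$, in this order, put $u_t=u$ and add new nodes $u_{t-1},\dots,u_0$. For $1\le i\le t$, let the children of $u_i$ be $v_i$ and the last-born $u_{i-1}$. If $v_i$ has a list, assign to it the downward path from $u_{i-1}$ to the last node of that list. The old nodes on this path are exactly those of the list. Assign empty paths otherwise. Deleting $z_6$ and the new nodes from the resulting graph leaves $F_N$.
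\end{proof}

\begin{claim}\label{cl:notcapped}
If $N$ is sufficiently large, then $F_N$ is not capped.
\end{claim}

\begin{proof}
Assume that it is, and consider its drawing.

\medskip\noindent\textbf{Step 1: Three solid 4-cycles.}
The vertices $z_1,\dots,z_4$ and $y_1,\dots,y_N$ span a complete bipartite graph. Call a path $uvw$ in this graph \emph{solid} if $\{u,v,w\}$ is contained in $H_{uv}$ or in $H_{vw}$. Call a 4-cycle \emph{solid} if it is the union of two solid paths with the same ends. We claim that, after renumbering the indices $j$, there are $1\le k<l\le4$ such that
\begin{equation}\label{eq:solid}
\text{the cycle } z_ky_iz_ly_j \text{ is solid for all } 1\le i<j\le3.
\end{equation}

By the pigeonhole principle and Ramsey's theorem, we may assume that for indices $i,j\in\{1,2,3\}$ the solidity of $z_ky_jz_l$ depends only on $k,l$, and the solidity of $y_iz_ky_j$ depends only on $k$. If a path of the first kind is solid, then \eqref{eq:solid} holds. It also holds if the paths of the second kind are solid for two values of $k$.

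Otherwise, $y_1,y_2,y_3$ and three of $z_1,\dots,z_4$ span a $K_{3,3}$ with no solid path. Two disjoint edges $e,e'$ of this $K_{3,3}$ cross. By Observation~\ref{obs:above}, we may assume that an end of $e'$ lies in $H_e$. This vertex extends $e$ to a solid path, a contradiction.

Fix $k,l$ as in \eqref{eq:solid}. Note that $k\le3$, and write $a_j,b_j,c_j,d_j$ for $a_j^k,b_j^k,c_j^k,d_j^k$.

\medskip\noindent\textbf{Step 2: A parity condition.}
Let $\{i,i',j\}=\{1,2,3\}$. We show that
\begin{equation}\label{eq:even}
\text{the paths } m_ja_jb_j \text{ and } y_iz_ky_{i'} \text{ cross an even number of times.}
\end{equation}
Let $Q$ be the cycle $z_ky_iz_ly_{i'}$. Its two solid paths span two triangles in the drawing, with a common side. Let $A$ be the vertex set of one of these paths, so that $A\subset H_e$ for an edge $e$ of $Q$.

None of $s_j,m_j,b_j,c_j$ is adjacent to a vertex of $Q$. Hence $m_j,b_j\notin H_e$, and $A$ misses the caps of the edges $m_js_j$ and $b_jc_j$. By Observation~\ref{obs:above}, applied with $A'=\{m_j\}$ and with $A'=\{b_j\}$, the points $\bar m_j$ and $\bar b_j$ lie outside both triangles. So the path $m_ja_jb_j$ crosses the boundary of each triangle an even number of times. The sum of these two numbers counts the crossings with the common side twice. Therefore the path crosses $Q$ an even number of times.

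Since $l>k$, none of $z_l,y_i,y_{i'}$ is adjacent to any of $m_j,a_j,b_j$. Thus the path crosses neither $z_ly_i$ nor $z_ly_{i'}$, and \eqref{eq:even} follows.

\medskip\noindent\textbf{Step 3: A subdivision of $K_{3,3}$.}
The nine paths
\[
z_0s_jm_j,\qquad z_ky_jm_j,\qquad z_5d_jc_jb_ja_jm_j\qquad(j=1,2,3)
\]
form a subdivision of $K_{3,3}$. The only other edges of $F_N$ between its vertices are $z_ka_1,z_ka_2,z_ka_3$.

Suppose that two vertex-disjoint paths among the nine cross. By Observation~\ref{obs:above}, an edge of $F_N$ joins an end of one crossing segment to an end of the other. This is not an edge of the subdivision, because each such edge has an end that lies on only one of the nine paths, and that path contains the whole edge. So it is some $z_ka_j$, and the crossing is between $m_ja_jb_j$ and an edge $z_ky_i$ with $i\ne j$.

Conversely, all crossings of this form are between vertex-disjoint paths. Summing \eqref{eq:even} over $j$, we find that the total number of crossings between vertex-disjoint paths is even. This contradicts (C).
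\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capped}]
By Claims~\ref{cl:asdim}, \ref{cl:burling} and~\ref{cl:notcapped}, the class of capped graphs satisfies the assumptions of (A).
\end{proof}

\section{Covering a closed 3-convex set}\label{sec:closed}

\begin{theorem}\label{thm:closed}
Every closed 3-convex set $X\subset\R^3$ satisfies $\gamma(X)\le6f(2)$, where $f$ is the function of Theorem~\ref{thm:capped}.
\end{theorem}

Throughout this section $X$ is closed and 3-convex, and $K$ is its kernel. The kernel is closed and convex, and may be empty. We use the Tietze--Nakajima theorem: a closed, connected, locally convex subset of $\R^d$ is convex (see~\cite{ValBook}).

\begin{observation}\label{obs:two}
If $L$ is a closed convex set disjoint from $K$, then $X\cap L$ has at most two components, and they are convex. Points in different components do not see each other.
\end{observation}

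Indeed, let $q\in X\setminus K$, and let $z\in X$ be a point that does not see $q$. As $X$ is closed, $z$ sees no point of $X\cap U$ for some ball $U$ about $q$. By 3-convexity, $X\cap U$ is convex. (This is Valentine's argument~\cite{Val}.) So $X\cap L$ is closed and locally convex, and its components are convex. A segment joining different components lies in $L$, hence not in $X$. In particular, there cannot be three components.

\begin{claim}\label{cl:hull}
If every two points of $S\subset X$ see each other, then $\conv S\subset X$. Consequently, $\gamma(X)=\chi(X)$.
\end{claim}

\begin{proof}
Otherwise, take a minimal finite $T\subset S$ with $\Delta=\conv T\not\subset X$. By Carath\'eodory's theorem, $\Delta$ is a simplex with vertex set $T$. Its dimension is at least $2$, so its relative boundary is a connected subset of $X$. If $\Delta$ contains a point $o\in K$, then $\Delta$ is the union of the segments from $o$ to this boundary, and so $\Delta\subset X$. If $\Delta$ misses $K$, then the component of $X\cap\Delta$ that contains the boundary is convex by Observation~\ref{obs:two}, and again $\Delta\subset X$.
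\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
If $K=\emptyset$, then Observation~\ref{obs:two} with $L=\R^3$ gives $\gamma(X)\le2$. So assume that $0\in K$. Let $V$ be a finite subset of $X\cap\{x_3>0\}$. We show that the invisibility graph of $X$ induces a capped graph on $V$. Place $x\in V$ at
\[
\Phi(x)=\left(\frac{x_1}{x_3},\ \frac{x_2}{x_3},\ -\frac1{x_3}\right).
\]

Let $uv$ be an edge. The segment $[u,v]$ misses $K$, since a point of $K$ sees both $u$ and $v$. As $0\in K$, strict separation gives a vector $n$ with $\langle n,x\rangle<1$ on $K$ and $\langle n,x\rangle>1$ on $[u,v]$. Apply Observation~\ref{obs:two} to $L=\{x:\langle n,x\rangle\ge1\}$. The points $u,v$ lie in different components of $X\cap L$, so every point of $X\cap L$ is adjacent to $u$ or to $v$. Finally, for $x_3>0$,
\[
\langle n,x\rangle>1\iff-\frac1{x_3}>-n_1\frac{x_1}{x_3}-n_2\frac{x_2}{x_3}-n_3 .
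\]
The right-hand side says that $\Phi(x)$ lies in a certain cap, which we take as $H_{uv}$.

The graph on $V$ has no triangle, so it is $f(2)$-colorable by Theorem~\ref{thm:capped}. By the de Bruijn--Erd\H{o}s compactness theorem, the same holds for the graph on $X\cap\{x_3>0\}$. The six open coordinate half-spaces cover $\R^3\setminus\{0\}$, and $0$ is an isolated vertex. Hence $\chi(X)\le6f(2)$, and Claim~\ref{cl:hull} completes the proof.
\end{proof}

\section{Covering an arbitrary 3-convex set}\label{sec:general}

We cover $\cl X$ by Theorem~\ref{thm:closed}, and then handle the points that are missing from each convex piece: first in its interior, and then on its boundary.

\subsection{Preliminaries}

The intersection of a 3-convex set with a convex set is 3-convex. So is the closure of a 3-convex set $X$, because $[x,y]\not\subset\cl X$ is an open condition on $(x,y)$. We use three more known results.

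\begin{enumerate}
\item[(D)] (\cite{Breen,NP}.) A 3-convex subset of a plane is a union of six convex sets.
\item[(E)] (Alon and Marshall~\cite{AM}.) There is a constant $a$ with the following property. Whenever the edges of a finite planar graph carry labels from $\{1,\dots,6\}$, its vertices can be colored with $a$ colors so that the label of each edge is determined by the colors of its ends.
\item[(F)] (Compactness; see~\cite{LHK}.) Let $Z\subset Y$. If every finite subset of $Z$ can be covered by $k$ convex subsets of $Y$, then so can $Z$.
\end{enumerate}

\subsection{Missing points in the interior}

Step~1 below is the double-cone argument of~\cite{KP}. Step~3 adapts a planar argument of Nitzan~\cite[Theorem~C]{Nit}.

\begin{claim}\label{cl:plane}
Let $X\subset\R^3$ be 3-convex, and let $U\subset\cl X$ be open and convex. Then $M=U\setminus X$ is contained in a plane.
\end{claim}

\begin{proof}
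Note that $X\cap U$ is dense in $U$.

\medskip\noindent\textbf{Step 1:} \emph{Every $p\in M$ lies between two points of $X$ that are arbitrarily close to $p$.}

Let $B\subset U$ be an open ball about $p$. Choose six points of $X\cap B$ that are in general position together with $p$. By Ramsey's theorem and 3-convexity, three of them see each other. They span a triangle $\Delta$ whose sides lie in $X$ and whose plane misses $p$.

By (D), $X\cap\Delta$ is a finite union of convex sets. Suppose that none of them is two-dimensional, so that finitely many lines cover $X\cap\Delta$. On each open side of $\Delta$, choose a point that lies on none of these lines except the line of that side. No two of the three chosen points see each other, which is impossible.

Hence $X\cap\Delta$ includes a two-dimensional convex set $D$. In the double cone over $D$ with apex $p$, the half opposite to $D$ includes a non-empty open subset of $B$. So it contains a point of $X\cap B$, and $p$ lies between this point and a point of $D$.

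\medskip\noindent\textbf{Step 2:} \emph{If $p_1,p_2,p_3\in M$ span a plane $\pi$, then $M\cap\pi$ includes a disc.}

By (D), $X\cap\pi$ is a finite union of convex sets. The union $Z$ of their boundaries in $\pi$ is closed and nowhere dense in $\pi$, and membership in $X$ is locally constant on $\pi\setminus Z$. Suppose that $M\cap\pi$ includes no disc. Then $W=(U\cap\pi)\setminus Z$ is contained in $X$.

With indices modulo $3$, rotate the line $p_ip_{i+1}$ slightly about $p_i$, to a line $\ell_i$ that meets the triangle $p_1p_2p_3$ only in $p_i$. The three lines bound a triangle whose vertices $x_i=\ell_{i-1}\cap\ell_i$ lie in $U$, and each of its open sides contains one of the points $p_i$. These properties persist under small rotations of each $\ell_i$ about $p_i$.

Since $x_i$ is not on the line $p_{i-1}p_i$, the map $(\ell_1,\ell_2,\ell_3)\mapsto x_i$ is continuous and open on this set of triples. As $W$ is open and dense in $U\cap\pi$, we can choose the lines so that $x_1,x_2,x_3\in W$. No two of these points see each other, a contradiction.

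\medskip\noindent\textbf{Step 3:} \emph{$M$ lies in a plane.}

If $M$ lies on a line, we are done. Otherwise, by Step~2, $M$ includes a disc $D'$ in a plane $\pi$. Suppose that $p\in M\setminus\pi$. By Step~1, $p$ lies between two points $x,y\in X$ on the same side of $\pi$ as $p$. Choose $z\in X$ on the other side, so close to the center of $D'$ that both $[x,z]$ and $[y,z]$ meet $D'$. No two of $x,y,z$ see each other, a contradiction.
\end{proof}

\subsection{Missing points on the boundary}

\begin{claim}\label{cl:boundary}
Let $L\subset\R^3$ be closed and convex with non-empty interior, and let $Y$ be a 3-convex set with $\inte L\subset Y\subset L$. Then $\gamma(Y)\le a+1$, where $a$ is the constant in (E).
\end{claim}

\begin{proof}
One of the convex sets is $\inte L$. By (F), it remains to cover an arbitrary finite set $V\subset Y\cap\bd L$ by $a$ convex subsets of $Y$. Let $P\subset L$ be a three-dimensional polytope that contains $V$. Then $V\subset\bd P$. By (D), for each facet $F$ of $P$ we can write $Y\cap F=C_F^1\cup\dots\cup C_F^6$ with each $C_F^i$ convex.

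The incidence graph between $V$ and the facets of $P$ is planar: it can be drawn on $\bd P$ by joining a generic point of each facet $F$ to the points of $V\cap F$. Label the edge $vF$ by an index $i$ with $v\in C_F^i$, and color the vertices by (E).

Let $S\subset V$ be a color class, and let $x\in\conv S$. If $x\in\inte P$, then $x\in Y$. Otherwise $x$ lies in a facet $F$, and so $x\in\conv(S\cap F)$. All edges between $S\cap F$ and $F$ have the same label $i$. Hence $x\in C_F^i\subset Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\noindent\textbf{Theorem~\ref{thm:main} -- restatement.} Every 3-convex set $X\subset\R^3$ satisfies $\gamma(X)\le6f(2)(2a+8)$.

\medskip

\begin{proof}
By Theorem~\ref{thm:closed}, $\cl X$ is a union of at most $6f(2)$ convex sets, which we may take to be closed. It suffices to show that $\gamma(X\cap L)\le2a+8$ for each such set $L$.

If $\dim L\le2$, this follows from (D). Otherwise, Claim~\ref{cl:plane} gives a plane $\pi$ that contains $(\inte L)\setminus X$. By (D), six convex sets suffice for $X\cap L\cap\pi$. Let $H$ be one of the two open half-spaces bounded by $\pi$, and let $Y=X\cap L\cap H$. If $Y\neq\emptyset$, then $L'=L\cap\cl H$ has non-empty interior, and $\inte L'\subset Y\subset L'$. By Claim~\ref{cl:boundary}, $\gamma(Y)\le a+1$. The total is at most $6+2(a+1)$.
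\end{proof}

\section{Punctured polytopes in $\R^4$}\label{sec:four}

As in~\cite{CKK}, we puncture triangular faces of a polytope and color them radially. We need a polytope in $\R^4$ whose triangular faces form a hypergraph of large chromatic number. Lee and Nevo~\cite{LN} obtained such hypergraphs from simplicial complexes embedded in $\R^3$; see~\cite{DL} for related results on polytopes of higher dimension. Our triangles are arranged like the pages of books. This lets us extend one coloring of a spine to each punctured page separately, as in the three-set construction of~\cite{KP}.

\subsection{The polytope}

Let $\HH_1$ be the hypergraph with one vertex and no triples. To obtain $\HH_{k+1}$, take vertices $b_1,\dots,b_{k+1}$. For each pair $s<t$, add a separate copy of $\HH_k$, together with the triples $\{b_s,b_t,u\}$ for all vertices $u$ of this copy. We call $\{b_s,b_t\}$ the \emph{base} of such a triple and $u$ its \emph{apex}.

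\begin{observation}\label{obs:hyper}
Every coloring of $\HH_k$ with no monochromatic triple uses at least $k$ colors. If two triples share two vertices, then these vertices form the base of both.
\end{observation}

Both statements follow by induction. For the first, in a $k$-coloring of $\HH_{k+1}$ some $b_s$ and $b_t$ have the same color, and this color is absent from their copy of $\HH_k$.

A \emph{placement} of a 3-uniform hypergraph puts its vertices at points of $\R^3$ with distinct first coordinates, by which we order them. We require that each triple $T$ has non-collinear projections, so that it lies on the graph of a unique affine function $\ell_T$. We also require that $h(v)<\ell_T(\bar v)$ for every vertex $v\notin T$ that precedes the last vertex of $T$.

\begin{claim}\label{cl:place}
Every $\HH_k$ has a placement.
\end{claim}

\begin{proof}
The case $k=1$ is trivial. Assume that $\HH_k$ has a placement, and let $n=k+1$. We denote the coordinates in $\R^2$ by $(x,y)$.

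\medskip\noindent\textbf{Step 1:} We place $\HH_{k+1}$ with each copy of $\HH_k$ replaced by a single vertex $v_{st}$. All projections will satisfy $y\ge x^2$. On this region, the function $\tau_s=y-2sx+s^2$ is positive except at $(s,s^2)$, where it vanishes. For $t=1,\dots,n$ in turn, and for $s<t$, put
\[
b_t=(t,t^2,h_t),\qquad
\ell_{st}=h_s+\frac{h_t-h_s}{(t-s)^2}\,\tau_s,\qquad
\bar v_{st}=\left(t+\frac sn,\ Y_t\right),\qquad h(v_{st})=\ell_{st}(\bar v_{st}).
\]
The graph of $\ell_{st}$ contains $b_s,b_t,v_{st}$. Choose $h_t$ so large that all previously placed points other than $b_s$ lie strictly below this graph, and that the coefficient of $y$ in $\ell_{st}$ strictly increases with $s$. Then choose $Y_t\ge(t+1)^2$ so large that $\bar v_{st}$ is not on the line $\bar b_s\bar b_t$, and that $v_{st}$ lies strictly below the graph of $\ell_{s't}$ whenever $s<s'<t$. This gives a placement.

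\medskip\noindent\textbf{Step 2:} We replace the vertices $v=v_{st}$ by copies of $\HH_k$, one at a time. Let $\psi(x,y)=\delta y-x$, with $\delta>0$ so small that $\psi(\bar p-\bar v)>0$ for all $p$ that precede $v$. The graph of
\[
g=\ell_{st}+\psi(\,\cdot-\bar v)
\]
passes through $v$ and strictly above all these points $p$.

Take a placement of $\HH_k$. After a shear $y\mapsto y+\mu x$ with $\mu$ large, $\psi(\bar u)$ strictly increases along the order of its vertices $u$. For small $\epsilon>0$, replace $v$ by the points $u_\epsilon$ given by
\[
\bar u_\epsilon=\bar v+\epsilon\bar u,\qquad h(u_\epsilon)=g(\bar u_\epsilon)+\epsilon^2h(u).
\]
There are three kinds of triples to check.

\begin{itemize}
\item \emph{Old triples that do not contain $v$.} Their strict inequalities persist, since $u_\epsilon\to v$.
\item \emph{Triples inside the new copy.} The map $u\mapsto u_\epsilon$ is affine and preserves the order and the upward direction, so the inequalities within the copy hold. The affine functions of these triples tend to $g$, which gives the inequalities for the points that precede the copy.
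\item \emph{The triples $\{b_s,b_t,u_\epsilon\}$.} Let $\eta$ be the affine function that vanishes at $\bar b_s,\bar b_t$ and equals $1$ at $\bar v$. The function of this triple is $\ell_{st}+c_u\eta$, where $c_u=\epsilon\psi(\bar u)+O(\epsilon^2)$. The numbers $c_u$ strictly increase along the order and $\eta>0$ on the copy, which gives the inequalities within the copy. The remaining ones hold because $c_u\to0$.
\end{itemize}
So we obtain a placement for all sufficiently small $\epsilon$.
\end{proof}

\begin{claim}\label{cl:lift}
There is a polytope $P\subset\R^4$ that contains the vertices of $\HH_k$ and a further point $o$, with the following property. Each triple spans a triangle $T$, and there is an affine function $\varphi_T\ge0$ on $P$ with $P\cap\{\varphi_T=0\}=T$ and $\varphi_T(o)>0$.
\end{claim}

\begin{proof}
Take a placement, and choose fourth coordinates $w(v)$ in the order of the vertices. Once the last vertex of a triple $T$ has been treated, let $w_T$ be the affine function on $\R^2$ that agrees with $w$ on this triple. Put
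\[
\varphi_T(p,w)=w-w_T(\bar p)+M_T\bigl(\ell_T(\bar p)-h(p)\bigr).
\]
This function vanishes on the lifted triple. For large $M_T$, it is positive at all other points lifted so far. Choose each new value $w(v)$ so large that all functions already defined are positive at $(v,w(v))$. Finally, add a point $o$ in the same way, and let $P$ be the convex hull.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:four}}

Assume that $k\ge2$, and let $P$ be as in Claim~\ref{cl:lift}. The triangles $T$ are faces of $P$. By Observation~\ref{obs:hyper}, two of them are disjoint, meet in a vertex, or meet in their common base. By the same observation, $\gamma(X)\ge k$ for every set $X$ that contains the vertices of $\HH_k$ and omits the centroids of all these triangles.

\medskip

\begin{proof}[Proof of (a)]
Let $X$ be $P$ without these centroids. Consider a triangle with base $[b,b']$ and apex $u$. Color white the midpoint of the base, the open side $(b,u)$, and the half-open segment $[\frac{b'+u}2,u)$. Color the rest of its boundary black. Every line through the centroid in the plane of the triangle meets the boundary in one point of each color. Extend the coloring along the rays from the centroid.

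All vertices are black, and each base is colored in the same way in all its triangles. So these colorings are consistent. Color the rest of $X$ black. If a segment with ends in $X$ contains a centroid, then it lies in the corresponding face, and its ends have different colors. Hence $\chi(X)=2$.
\end{proof}

\begin{proof}[Proof of (b)]
For each triangle $T$, extend its barycentric coordinates to affine functions $\alpha_1^T,\alpha_2^T,\alpha_3^T$ on $\R^4$, where $\alpha_3^T$ vanishes on the base. For large $M$, put
\[
H_i^T=\{\alpha_i^T>\tfrac14+M\varphi_T\},\qquad
W_T=\bigcap_{i=1}^3H_i^T,\qquad
N_T=P\cap\bigcup_{i=1}^3H_i^T,\qquad
X=P\setminus\bigcup_TW_T .
\]
Fix $r>0$ so that each $\alpha_i^T$ changes by less than $\frac14$ over a distance of at most $r$, and every vertex of $\HH_k$ outside $T$ is at distance greater than $2r$ from $T$. By compactness, for large $M$ we have the following for all $T\ne T'$:
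\begin{itemize}
\item $o\notin N_T$, and all points of $N_T$ are within distance $r$ of $T$;
\item all points of $N_T\cap N_{T'}$ are within distance $r$ of $T\cap T'$, and there are none if $T\cap T'=\emptyset$.
\end{itemize}

The set $X$ is compact, contains the vertices, and omits the centroids. For $x\in X$ and each $T$, some $H_i^T$ contains neither $x$ nor $o$. Hence $X$ is star-shaped from $o$.

Give $x\in X$ the color $0$ if it lies in no $N_T$, or if it is within distance $r$ of a vertex. Otherwise, give it a color $i\in\{1,2,3\}$ such that $x\notin H_i^T$ for all $T$ with $x\in N_T$. Such an $i$ clearly exists if there is only one such $T$. If there are several, then $x$ is within distance $r$ of their common base, and $i=3$ works.

Suppose that $x,y\in X$ and that $[x,y]$ meets $W_T$. Then each $H_i^T$ contains $x$ or $y$. Neither point lies in all three, so both lie in $N_T$. They cannot share a color $i\ge1$, since both would then be outside $H_i^T$. If both have color $0$, then each is within distance $r$ of a vertex of $T$. So some $\alpha_i^T$ is less than $\frac14$ at both points, and again both are outside $H_i^T$. Hence $\chi(X)\le4$.
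\end{proof}

\appendix

\section{Closed Sets with a 3-Colorable Invisibility Graph}\label{app}

The proof uses an ellipsoid of maximal volume, in the manner of John's classical argument.

\medskip

\noindent\textbf{Proposition~\ref{prop:three} -- restatement.} Let $X\subset\R^d$ be closed. In any proper 3-coloring of its invisibility graph, the convex hull of each color class is contained in $X$.

\medskip

\begin{proof}
Otherwise, as in Claim~\ref{cl:hull}, there is a simplex $\Delta\not\subset X$ of dimension $n\ge2$ whose vertices have one color and whose relative boundary lies in $X$. Identify its affine hull with $\R^n$. Then $\Omega=\Delta\setminus X$ is non-empty, open and bounded. Let $E\subset\Omega$ be an open ellipsoid of maximal volume. We may assume that $E$ is the unit ball. Let $Z=(\bd E)\setminus\Omega$, which is a subset of $X$.

We claim that $|Z|\ge3$. Otherwise there is an affine map $v(x)=Bx+b$ with $\operatorname{tr}B>0$ and $\langle v(z),z\rangle<0$ for all $z\in Z$. Indeed, if $Z$ is an antipodal pair, say $\pm e_1$, take $b=0$ and $B=\operatorname{diag}(-1,2,0,\dots,0)$. In the other cases, take $b$ with $\langle b,z\rangle<0$ on $Z$, and let $B$ be a small positive multiple of the identity.

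For small $\epsilon>0$, the image of $E$ under $x\mapsto x+\epsilon v(x)$ has larger volume than $E$. So some $x_\epsilon\in E$ satisfies $x_\epsilon+\epsilon v(x_\epsilon)\notin\Omega$, and hence $|x_\epsilon+\epsilon v(x_\epsilon)|\ge1>|x_\epsilon|$. A limit point $z$ of the $x_\epsilon$ as $\epsilon\to0$ lies in $Z$ and satisfies $\langle v(z),z\rangle\ge0$, a contradiction.

No two points of $Z$ see each other, since the open segment between them lies in $E$. Moreover, for $z\in Z$, the half-space $\{x:\langle x,z\rangle<1\}$ contains $0\in\Delta$, so it contains a vertex of $\Delta$. The segment from $z$ to this vertex enters $E$. Thus three points of $Z$ have three different colors, all different from the color of the vertices of $\Delta$. This is impossible.
\end{proof}

\end{document}
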